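\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\lap}{\triangle}
\newcommand{\G}{\mathbf G}
\newcommand{\HH}{\mathbb H\mathrm H^{n+1}}
\newcommand{\K}{\mathcal K}

\begin{document}

\begin{abstract}
We prove that the quaternionic contact Yamabe flow converges, for every initial datum and in every dimension $4n+3\ge 7$, on a closed quaternionic contact manifold which is the conformal infinity of a quaternionic K\"ahler manifold. This includes all 3-Sasakian manifolds and the boundaries of convex cocompact quaternionic hyperbolic manifolds. No positive mass theorem or condition on the conformal curvature is used. We also show that the Yamabe constant controls the volume of every geodesic ball of the filling, and deduce a differentiable sphere theorem.
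\end{abstract}

\title[The quaternionic contact Yamabe flow]{The Yamabe flow and a sphere theorem on the conformal infinity of a quaternionic K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Convergence of the qc Yamabe flow}

This article concerns the long time behavior of the Yamabe flow on a closed connected quaternionic contact (abbr.\ qc) manifold $(M,\eta)$ of dimension $4n+3$, $n\ge1$. In dimension seven the structure is taken to be integrable in the sense of Duchemin \cite{D}. The flow is the equation
\begin{equation}\label{e:flow}
\partial_\tau\eta_\tau=-(S_\tau-\bar S_\tau)\,\eta_\tau ,
\end{equation}
where $S_\tau$ is the normalized qc-scalar curvature of $\eta_\tau$ and $\bar S_\tau$ is its mean value. The notation of qc geometry is recalled in Section \ref{ss:qc}.

Biquard \cite{Biq1} introduced qc structures as the conformal infinities of quaternionic K\"ahler metrics. We shall call a quaternionic K\"ahler manifold $(X^{4n+4},G)$ with $\Ric=-4(n+3)G$ a \emph{filling} of $M$ if it has the following two properties.
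\begin{enumerate}[label=(\roman*)]
\item Any two points of $X$ are joined by a minimizing geodesic.
\item $X$ contains a closed subset $[T_0,\infty)\times M$ on which $G=dt^2+h_t$. For some $\eta$ in the conformal class, and with $\rho=2e^{-t}$, the matrix of $h_t$ in the frame $\{\rho e_b,\rho^2\xi_s\}$ is
\begin{equation}\label{e:normal}
\mathrm{Id}+\rho^2B,\qquad B\ \text{smooth up to }\rho=0 .
\end{equation}
Here $\{e_b\}$ is an orthonormal horizontal frame and $\xi_s$ are the Reeb vector fields of $\eta$.
\end{enumerate}
Condition (ii) is the form which the metrics of \cite{Biq1,D} take in the geodesic gauge. Condition (i) holds when $X$ is complete, and also when $X$ is the regular part of a complete orbifold.

\begin{thrm}\label{t:main}
Let $(M,\eta)$ be a closed connected qc manifold which has a filling. For every smooth initial form conformal to $\eta$, the solution of \eqref{e:flow} exists for all $\tau\ge0$ and converges in $C^\infty$ to a form of constant qc-scalar curvature.
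\end{thrm}

There is no restriction on the dimension, the initial energy or the qc conformal curvature. Every compact 3-Sasakian manifold has a filling, see Section \ref{ss:cor}. So does every component of the ideal boundary of a convex cocompact quotient of the quaternionic hyperbolic space $\HH$; these spherical qc manifolds are studied in \cite{SW}. For $n\ge2$, the real analytic qc structures close to that of the standard sphere have complete fillings by \cite{Biq2}. They form an infinite dimensional family, cf.\ \cite{LeB}.

In the 3-Sasakian case the limit is identified by the uniqueness theorem of Ivanov, Minchev and Vassilev \cite{IMV3}. The rate of convergence comes from the qc Lichnerowicz--Obata theorem, due to Ivanov, Petkov and Vassilev \cite{IPV1,IPV2,IPV3} and, with torsion in dimension seven, to Mohamed and Vassilev \cite{MV}.

\begin{cor}\label{c:3S}
On a compact 3-Sasakian manifold $(M,\eta)$, every solution of \eqref{e:flow} in the conformal class of $\eta$ converges to a qc-Einstein form. Unless $M$ is the standard sphere, the limit is a constant multiple of $\eta$ and the convergence is exponential.
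\end{cor}

The geometric input for Theorem \ref{t:main} also gives a sharp comparison between the boundary and the interior. Let $Q=4n+6$. Let $\lambda(M)$ be the qc Yamabe constant, $\Lambda$ its value on the standard sphere, and $\mathcal V(R)$ the volume of a ball of radius $R$ in $\HH$.

\begin{thrm}\label{t:vol}
Let $X$ be a filling of $M$ and suppose $\lambda(M)>0$. For all $x\in X$ and $R>0$,
\[
\Big(\frac{\lambda(M)}{\Lambda}\Big)^{Q/2}\le\frac{\Vol B(x,R)}{\mathcal V(R)}\le 1 .
\]
\end{thrm}

\begin{thrm}\label{t:sphere}
There is $\varepsilon(n)>0$ with the following property. If $M$ has a complete filling $X$ and $\lambda(M)>(1-\varepsilon(n))\Lambda$, then $X$ has negative sectional curvature. If in addition $\pi_1(M)$ is finite, then $X$ is diffeomorphic to $\mathbb R^{4n+4}$ and $M$ is diffeomorphic to the standard sphere $S^{4n+3}$.
\end{thrm}

Earlier work on the qc Yamabe problem concerns the elliptic equation. Wang \cite{W} found a minimizer when $\lambda(M)<\Lambda$, and Ivanov and Petkov \cite{IP} proved this inequality for non-spherical structures. The solutions on 3-Sasakian manifolds and on the quaternionic Heisenberg group were determined in \cite{IMV2,IMV3}. These results do not control a flow of large energy, which could concentrate at several points, including points where the conformal curvature vanishes to high order.

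The proof of Theorem \ref{t:main} rests on two observations. First, each point $x$ of the filling defines, through its distance function, a global \emph{subsolution} $v_x$ of the Yamabe equation on $M$ whose volume is at most that of the sphere. As $x$ tends to infinity, $v_x$ becomes a standard bubble. Second, the \emph{maximum} of several subsolutions is again a subsolution, and its energy is bounded by a pointwise inequality. We compare a concentrating solution of the flow with such a maximum instead of a sum of bubbles. No asymptotic expansion of a test function, and no estimate of the interaction between bubbles, is then needed.

We do not prove that every closed qc manifold has a filling, so the convergence of \eqref{e:flow} on an arbitrary qc manifold with $\lambda(M)>0$ is not settled here. The filling enters the proof of Theorem \ref{t:main} only through the conclusions of Lemmas \ref{l:sub} and \ref{l:bubble}. It is not needed when $\lambda(M)\le0$.

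\subsection{The Riemannian case}
The Yamabe flow was introduced by Hamilton. Convergence results were obtained by Chow \cite{Ch}, Ye \cite{Ye} and Schwetlick and Struwe \cite{SS}. Brendle \cite{Br1,Br2} treated arbitrary initial data, using the positive mass theorem and delicate test functions. We follow his overall plan, which is to prove an inequality of \L ojasiewicz--Simon type \cite{Si} along concentrating sequences. Our proof of that inequality is different from his.

The distance function of an Einstein filling was used as a conformal factor by Dutta and Javaheri \cite{DJ} and by Li, Qing and Shi \cite{LQS}. Theorem \ref{t:vol} and the first part of Theorem \ref{t:sphere} are the quaternionic counterparts of the results of \cite{LQS}. A Ricci bound does not give the sharp Laplacian comparison for $\HH$, and we use instead the theorem of Kong, Li and Zhou \cite{KLZ}.

\subsection{The CR case}
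The CR Yamabe flow was studied by Chang and Cheng \cite{CC} and by Ho \cite{Ho}. Ho, Sheng and Wang \cite{HSW} adapted Brendle's method to three dimensional and to spherical CR manifolds, in the cases covered by a CR positive mass theorem. The blow-up analysis of the CR Yamabe functional goes back to Gamara \cite{Ga}.

\subsection{Conventions}
\begin{enumerate}[label=\alph*)]
\item We fix the constants
\[
a=\tfrac{Q-2}{2}=2n+2,\qquad p=\tfrac{n+2}{n+1},\qquad q=p+1=\tfrac{2Q}{Q-2},\qquad \kappa=4n(n+1).
\]
Thus $1<p<2$, $aq=Q$, $a(p-1)=2$, $a(a-2)=\kappa$ and $\frac12-\frac1q=\frac1Q$.
\item The sub-Laplacian $\lap$ of $M$ is non-negative. On Riemannian manifolds $\Delta=\operatorname{div}\nabla$.
\item Integrals over $M$ are taken with the volume $d\mu$ of the metric $g+\sum_s\eta_s^2$. The volume of the unit sphere $S^{4n+3}$ is $\sigma$.
\item The letters $c$, $C$ denote positive constants which may change from line to line.
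\end{enumerate}

\section{Proof of the main theorems}

\subsection{Quaternionic contact structures and the Yamabe equation}\label{ss:qc}
We refer to \cite{Biq1,D,IMV1} for the following facts. A qc structure is a codimension three distribution $H$, locally the kernel of $\eta=(\eta_1,\eta_2,\eta_3)$. It carries a metric $g$ and a quaternionic structure $I_1,I_2,I_3$ with $d\eta_s=2g(I_s\cdot,\cdot)$ on $H$. The Reeb fields $\xi_s$ span a complement $V$ of $H$. The Biquard connection preserves $H$, $V$ and $g+\sum\eta_s^2$. Its torsion $T$ satisfies $T(Y,Z)=\sum_s d\eta_s(Y,Z)\xi_s$ for $Y,Z\in H$. The endomorphisms $T(\xi_s,\cdot)$ preserve $H$ and are completely trace-free there. The qc-scalar curvature is $8n(n+2)S$, so that $S=2$ on a 3-Sasakian manifold.

The operator
\[
L=\lap+2n(n+1)S
\]
is symmetric and conformally covariant. The form $u^{p-1}\eta$ has volume $u^q\,d\mu$, and its normalized scalar curvature is $u^{-p}Lu/(2n(n+1))$. In particular, this curvature equals $2$ exactly when $Lu=\kappa u^p$. We set
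\[
\lambda(M)=\inf_{u\ne0}\frac{\int uLu}{\|u\|_q^2},\qquad \Lambda=\kappa\sigma^{2/Q}.
\]
We write $\mathcal S$ for the Folland--Stein space of $L^2$ functions with horizontal gradient in $L^2$. It embeds in $L^q$, and compactly in $L^2$.

Let $\G=\mathbb H^n\times\operatorname{Im}\mathbb H$ be the quaternionic Heisenberg group, and $\mathcal D$ the completion of $C_c^\infty(\G)$ in the norm $\|\nabla f\|_2$. We identify $\HH$ with $\G\times(0,\infty)$, with the metric $h^{-2}(dh^2+g)+h^{-4}\sum\eta_s^2$. For $o\in\HH$ put
\begin{equation}\label{e:U}
U_o(y)=\lim_{h\to0}\big(h\cosh d(o,(y,h))\big)^{-a},\qquad y\in\G .
\end{equation}
These are the translates and dilates of $4^{n+1}\big((1+|w|^2)^2+4|z|^2\big)^{-(n+1)}$, $(w,z)\in\G$. We use two known facts about them.

\begin{enumerate}[label=(F\arabic*)]
\item The non-zero non-negative solutions of $\lap U=\kappa U^p$ in $\mathcal D$ are exactly the functions $U_o$ \cite{IMV2,IMV3}. The Cayley transform identifies $U_o^{p-1}\eta$ with the 3-Sasakian sphere minus a point, so $\int_\G U_o^q=\sigma$.
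\item The only eigenvalues of $\lap$ on the 3-Sasakian sphere which do not exceed $4n$ are $0$ and $4n$, and the latter has multiplicity $4n+4$, see \cite{IPV1,IPV2,MV}.
\end{enumerate}
Let $\K_o$ be the span of $U_o$ and its $4n+4$ derivatives with respect to $o$. Since $(p-1)\kappa=4n$, (F2) applied to $f/U_o$ gives $\theta<1$ such that
\begin{equation}\label{e:nondeg}
p\kappa\int_\G U_o^{p-1}f^2\le\theta\int_\G|\nabla f|^2\quad\text{if $f\in\mathcal D$ and }\int_\G U_o^{p-1}\psi f=0\ \text{ for all }\psi\in\K_o .
\end{equation}

\subsection{Some basic identities on the filling}
Let $X$ be a filling, and let $\eta$ be the form for which \eqref{e:normal} holds. Write the volume form of $h_t$ as $\rho^{-Q}J\,d\mu$, so that $J=1+O(\rho^2)$. Let $A$ be the shape operator of the level sets of $t$. Then $\Tr A=Q+J_t/J$.

\begin{lemma}\label{l:mean}
We have $A\ge1-C\rho^2$ and $J_t/J=nS\rho^2+O(\rho^3)$.
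\end{lemma}

\begin{proof}
Let $A_0$ be equal to $1$ on $H$ and to $2$ on $V$. In the frame of \eqref{e:normal},
\[
A=A_0+\rho^2\big(\tfrac12[A_0,B]-B\big)+O(\rho^3).
\]
This gives the first claim. Let $b_H$ and $b_V$ be the traces of $B|_{\rho=0}$ over $H$ and $V$. Up to $O(\rho^3)$,
\[
\Tr A=Q-\rho^2(b_H+b_V),\qquad \Tr A^2=4n+12-2\rho^2(b_H+2b_V).
\]
The Riccati equation $\partial_t\Tr A+\Tr A^2=4n+12$ forces $b_V=0$. The Gauss equation then shows that $h_t$ has scalar curvature
\begin{equation}\label{e:scal1}
-12n-2(Q-1)b_H\rho^2+O(\rho^3).
\end{equation}

We compute this curvature in a second way. The Biquard connection preserves the metric $h^0=\rho^{-2}g+\rho^{-4}\sum\eta_s^2$, and its scalar curvature with respect to $h^0$ is $8n(n+2)S\rho^2+O(\rho^4)$. Its torsion has zero trace, so the Riemannian scalar curvature of $h^0$ differs from this by a quadratic expression in $T$. The component $T|_{H\times H}$ has norm of order one and contributes $-12n$, as on $\G$. The other components are $O(\rho^2)$. The cross term with $T|_{H\times H}$ is a multiple of $\sum_s\Tr(T(\xi_s,\cdot)I_s)$, which is zero.

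The Ricci tensor of $h^0$ is, up to $O(\rho)$, that of $\G$, namely $-6$ on $H$ and $4n$ on $V$. Derivatives of $B$ along the frame are $O(\rho)$. Hence, in the first variation of the scalar curvature from $h^0$ to $h_t$, the two divergence terms are $O(\rho^3)$ and the Ricci term is $6b_H\rho^2+O(\rho^3)$. The scalar curvature of $h_t$ is therefore
\[
-12n+\big(8n(n+2)S+6b_H\big)\rho^2+O(\rho^3).
\]
Comparison with \eqref{e:scal1} gives $b_H=-nS$, because $2Q+4=8(n+2)$.
\end{proof}

Fix $x\in X$ and let $r=d(x,\cdot)$. The comparison theorem of \cite{KLZ} states that
\begin{equation}\label{e:KLZ}
\Delta r\le 4n\coth r+6\coth 2r
\end{equation}
in the sense of distributions, and that $\Vol B(x,R)/\mathcal V(R)$ is non-increasing in $R$ and at most $1$. Its proof uses only minimizing geodesics, so (i) may replace completeness. Indeed, along a geodesic $\gamma$ the span of the vectors $I_s\gamma'$ is parallel. The Jacobi operator has trace $-12$ on this span and trace $-4n$ on its complement in $\gamma'^\perp$. One applies the index form to parallel fields in these two spaces, multiplied by $\sinh 2s$ and $\sinh s$ respectively.

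Since $6\coth2r=3\coth r+3\tanh r$, \eqref{e:KLZ} gives
\begin{equation}\label{e:cosh}
\Delta(\cosh r)^{-a}+a(Q-a)(\cosh r)^{-a}\ge-\kappa(\cosh r)^{-ap}.
\end{equation}

\subsection{Subsolutions defined by the distance function}
On $[T_0,\infty)\times M$ let
\[
W=(\rho\cosh r)^{-a}.
\]
Then $W_t=a(1-r_t\tanh r)W\ge0$. Since $r-t$ is bounded, we may define
\begin{equation}\label{e:v}
v_x(y)=\lim_{t\to\infty}W(t,y)=e^{-ab_x(y)},\qquad b_x(y)=\lim_{t\to\infty}\big(r(t,y)-t\big).
\end{equation}
Clearly $|b_x-b_{x'}|\le d(x,x')$, so $v_x$ depends continuously on $x$ in the uniform norm.

\begin{lemma}\label{l:sub}
The function $v_x$ is positive and continuous, and its horizontal gradient is bounded. It satisfies
\begin{equation}\label{e:sub}
Lv_x\le\kappa v_x^p\quad\text{weakly},\qquad\text{and}\qquad \frac1\sigma\int v_x^q\le\frac{\Vol B(x,R)}{\mathcal V(R)}\le1\quad\text{for all }R>0 .
\end{equation}
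\end{lemma}

\begin{proof}
Choose $T$ so large that $x\notin\{t\ge T\}$ and $1-C\rho^2\ge\frac12$ on $\{t\ge T\}$, with $C$ as in Lemma \ref{l:mean}. Let $\gamma$ be a minimizing geodesic from $x$ to a point of $\{t>T\}$. Parametrize it by the arc length $s$, measured from its last intersection with $\{t=T\}$. The function $\vartheta=(t\circ\gamma)'$ satisfies
\[
\vartheta(0)\ge0,\qquad \vartheta'\ge(1-C\rho^2)(1-\vartheta^2).
\]
Hence $\vartheta\ge\tanh(s/2)$, and so $\int\rho^2\,ds$ is bounded. Using the inequality again, $\operatorname{artanh}\vartheta\ge s-C\ge t-C$. Thus, almost everywhere on $\{t>T\}$,
\[
0\le1-r_t\le C\rho^2,\qquad |\nabla^{h_t}r|\le C\rho .
\]
It follows that $0\le W_t\le C\rho^2$ and that the horizontal gradients of the functions $W(t,\cdot)$ are uniformly bounded. The limits in \eqref{e:v} are therefore uniform, and $v_x$ has the stated regularity.

Let $\Delta_t$ be the Laplacian of $h_t$. Substituting $(\cosh r)^{-a}=\rho^aW$ in \eqref{e:cosh} gives
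\[
W_{tt}+\Big(2+\frac{J_t}J\Big)W_t+\Delta_tW-a\frac{J_t}JW\ge-\kappa\rho^2W^p .
\]
Multiply by $\rho^{-2}J\varphi$, where $0\le\varphi\in C^\infty(M)$, and integrate over $M$. In the sense of distributions in $t$,
\begin{equation}\label{e:ode}
\frac{d}{dt}\int\rho^{-2}W_t\,\varphi J\ \ge\ \int\Big(-\rho^{-2}W\Delta_t\varphi+a\rho^{-2}\frac{J_t}JW\varphi-\kappa W^p\varphi\Big)J .
\end{equation}
As $t\to\infty$ we have $\rho^{-2}\Delta_t\varphi\to-\lap\varphi$ and, by Lemma \ref{l:mean}, $a\rho^{-2}J_t/J\to2n(n+1)S$. Hence the right-hand side of \eqref{e:ode} tends to $\int(v_xL\varphi-\kappa v_x^p\varphi)$. The integral on the left is bounded in $t$, so this limit cannot be positive. This proves the first part of \eqref{e:sub}.

Finally, $r=t+b_x+o(1)$ uniformly. The part of $B(x,R)$ lying in $\{t>T\}$ thus has volume
\[
(1+o(1))\,\frac{e^{QR}}{2^QQ}\int e^{-Qb_x},\qquad R\to\infty .
\]
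Also $e^{-Qb_x}=v_x^q$ and $\mathcal V(R)\sim\sigma e^{QR}/(2^QQ)$. The monotonicity of the volume ratio gives the second part of \eqref{e:sub}.
\end{proof}

\subsection{Proof of Theorems \ref{t:vol} and \ref{t:sphere}}
Testing \eqref{e:sub} with $v_x$ gives $\lambda(M)\le\kappa\big(\int v_x^q\big)^{2/Q}$. Together with the volume bound in \eqref{e:sub}, this is Theorem \ref{t:vol}.

Suppose the first assertion of Theorem \ref{t:sphere} fails. By Theorem \ref{t:vol} there are complete fillings $X_k$ whose volume ratios tend to $1$ uniformly in $x$ and $R$, and points $x_k\in X_k$ at which some sectional curvature is non-negative. Small balls in $X_k$ have almost Euclidean volume. By Anderson's theorem \cite{An}, the harmonic radii of these Einstein manifolds are bounded from below, and a subsequence of $(X_k,x_k)$ converges smoothly. The limit is quaternionic K\"ahler and all its volume ratios equal $1$. Equality then holds in the index form comparison behind \eqref{e:KLZ}, so the limit has the curvature tensor of $\HH$. This is a contradiction.

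Now let $\pi_1(M)$ be finite. The universal cover $\tilde X$ is diffeomorphic to $\mathbb R^{4n+4}$, so it has one end. Each component of the preimage of $[T_0,\infty)\times M$ is closed, non-compact and has compact boundary. Hence there is only one component, and its complement is bounded. The group $\pi_1(X)$ preserves the compact boundary of this component, so it is finite. Being torsion-free, it is trivial. Thus $X\cong\mathbb R^{4n+4}$, and $M$ bounds a compact contractible manifold in $X$. As $\mathbb R^{4n+4}$ is simply connected at infinity, $M$ is simply connected. By the h-cobordism theorem the compact manifold is a disc. \qed

\subsection{Concentration}
From now until Section \ref{ss:proof} we assume $\lambda(M)>0$. We give $\mathcal S$ the norm $\|u\|^2=\int uLu$ and consider the functional
\[
I(u)=\frac12\|u\|^2-\frac\kappa q\int|u|^q,\qquad\text{with}\qquad I''(u)(d,d)=\|d\|^2-p\kappa\int|u|^{p-1}d^2 .
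\]
By H\"older's inequality,
\begin{equation}\label{e:I2}
|I''(u)(d,d)-I''(\tilde u)(d,d)|\le C\|u-\tilde u\|_q^{p-1}\|d\|^2 .
\end{equation}

A \emph{blow-up sequence} consists of points $y_k\in M$ and numbers $\varepsilon_k\to0$. Choosing among finitely many local frames adapted to the qc structure, we set
\[
\Phi_k(w,z)=\exp\Big(\varepsilon_k\sum_bw_be_b+\varepsilon_k^2\sum_sz_s\xi_s\Big)(y_k),\qquad R_ku=\varepsilon_k^a\,u\circ\Phi_k .
\]
The pull-backs by $\Phi_k$ of $\varepsilon_ke_b$, $\varepsilon_k^2\xi_s$ and $\varepsilon_k^{-Q}d\mu$ converge smoothly on compact sets to the corresponding objects on $\G$, see \cite{RS}. Fix cut-off functions $\chi_k(w,z)=\chi(w/N_k,z/N_k^2)$, where $\chi=1$ near the origin. We let $N_k\to\infty$ so slowly that this convergence is uniform on the supports. For $f\in\mathcal D$, define $T_kf$ on $M$ by $R_kT_kf=\chi_kf$, extended by zero. Then $\|T_kf\|\to\|\nabla f\|_2$.

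Two blow-up sequences are \emph{orthogonal} if
\[
\frac{\varepsilon_k}{\varepsilon_k'}+\frac{\varepsilon_k'}{\varepsilon_k}+\frac{d_{CC}(y_k,y_k')^2}{\varepsilon_k\varepsilon_k'}\to\infty .
\]
In this case $T_kf$ and $T_k'f'$ are asymptotically orthogonal in $\mathcal S$, and $\min(|T_kf|,|T_k'f'|)\to0$ in $L^q$. The same holds with a fixed function on $M$ in place of $T'_kf'$.

For $o=(y,h)\in\HH$ and large $k$, let $\Psi_k(o)\in X$ be the point over $\Phi_k(y)$ at which $\rho=\varepsilon_kh$.

\begin{lemma}\label{l:bubble}
We have $\|v_{\Psi_k(o)}-T_kU_o\|_q\to0$, uniformly for $o$ in compact subsets of $\HH$.
\end{lemma}

\begin{proof}
It is enough to consider $v_k=v_{\Psi_k(o_k)}$ with $o_k\to o$. By \eqref{e:normal}, $\Psi_k^*G$ converges on compact sets to the metric of $\HH$. Hence
\[
\limsup_k d\big(\Psi_k(o_k),\Psi_k(y,h)\big)\le d(o,(y,h)).
\]
Since $W$ is non-decreasing in $t$, we get $\liminf R_kv_k(y)\ge\big(h\cosh d(o,(y,h))\big)^{-a}$ for every $h>0$. By \eqref{e:U}, $\liminf R_kv_k\ge U_o$ pointwise.

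Put $f_k=\min(v_k,T_kU_o)$. By dominated convergence, $\|f_k-T_kU_o\|_q\to0$ and $\int f_k^q\to\sigma$. Finally, \eqref{e:sub} gives $\int(v_k-f_k)^q\le\int v_k^q-\int f_k^q\le o(1)$.
\end{proof}

The next lemma is the qc version of Struwe's global compactness theorem \cite{St}, cf.\ \cite{Ga}.

\begin{lemma}\label{l:struwe}
Let $u_k\ge0$ be bounded in $\mathcal S$, with $I'(u_k)\to0$. After passing to a subsequence, there are a solution $u_\infty$ of $Lu=\kappa u^p$, either zero or smooth and positive, an integer $\ell\ge0$, pairwise orthogonal blow-up sequences indexed by $i=1,\dots,\ell$, and bubbles $U_i=U_{o_i}$, such that
\begin{equation}\label{e:dec}
\Big\|u_k-u_\infty-\sum_iT_k^iU_i\Big\|_q\to0,\qquad I(u_k)\to I_\infty\overset{def}{=}I(u_\infty)+\frac{\ell\kappa\sigma}Q .
\end{equation}
\end{lemma}

\begin{proof}
A weak limit $u_\infty\ge0$ solves the equation. By subelliptic regularity and the strong maximum principle it is zero, or smooth and positive.

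Suppose $j\ge0$ bubbles have been found, with $R_k^iu_k\rightharpoonup U_i$, and let $r_k=u_k-u_\infty-\sum_{i\le j}T^i_kU_i$. Then $r_k\rightharpoonup0$ and $R^i_kr_k\rightharpoonup0$ for $i\le j$. By the Brezis--Lieb lemma,
\begin{equation}\label{e:BL}
I'(r_k)\to0,\qquad\int|r_k|^q=\int u_k^q-\int u_\infty^q-j\sigma+o(1).
\end{equation}
Test $I'(r_k)$ with the square of a cut-off function times the difference between $r_k$ and its weak limit, and apply the Folland--Stein inequality. This gives $\delta>0$ with the following property: on $M$, or in any blow-up, if $\int|r_k|^q\le\delta$ on a ball, then $r_k$ converges strongly on smaller concentric balls.

Suppose $\|r_k\|_q$ stays away from zero. Decrease $\delta$ so that $\delta<\int|r_k|^q$, and choose $y_k$, $\varepsilon_k$ with
\[
\int_{B(y_k,\varepsilon_k)}|r_k|^q=\sup_y\int_{B(y,\varepsilon_k)}|r_k|^q=\delta .
\]
Then $\varepsilon_k\to0$, since otherwise a subsequence of $r_k$ would tend to zero strongly. Moreover, $R_kr_k$ converges strongly on compact sets to a non-zero solution in $\mathcal D$. The new blow-up sequence is orthogonal to the previous ones, along which $r_k$ tends weakly to zero. The limit is therefore also the weak limit of $R_ku_k$. It is non-negative, so it is a bubble by (F1).

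By \eqref{e:BL} the process stops after finitely many steps. The value of $\lim I(u_k)$ follows from $I(u_k)=\frac\kappa Q\int u_k^q+o(1)$.
\end{proof}

\subsection{A key inequality}
The following proposition is the main step in the proof of Theorem \ref{t:main}.

\begin{prop}\label{p:key}
Suppose $M$ has a filling, and let $u_k$ be a sequence as in Lemma \ref{l:struwe} for which \eqref{e:dec} holds. There are $\gamma\in(0,1)$ and $C$ such that, for large $k$,
\[
I(u_k)\le I_\infty+C\|I'(u_k)\|^{1+\gamma}.
\]
\end{prop}

We prove it in the next five subsections. Constants may depend on the sequence, but not on $k$.

\subsubsection{Reduction near the weak limit}
Suppose first that $u_\infty>0$. Let $\K$ be the span of the eigenfunctions of
\[
L\psi=\nu\kappa u_\infty^{p-1}\psi\qquad\text{with }\nu\le p .
\]
It is a finite dimensional space of smooth functions and contains $u_\infty$. Let $\Pi$ be the orthogonal projection of $\mathcal S$ onto $\K$. For $z\in\K$ near $u_\infty$, consider the equation
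\[
\bar u=z+\kappa(1-\Pi)L^{-1}\bar u^{\,p}
\]
in $C(M)$. It is analytic near $\bar u=z=u_\infty$. Its linearization in $\bar u$ is the identity minus a compact operator, and is injective by the choice of $\K$. The implicit function theorem gives a solution $\bar u_z>0$ depending analytically on $z$, in $C(M)$ and, by the equation, in $\mathcal S$. The function $L\bar u_z$ depends continuously on $z$ in $C(M)$, and
\begin{equation}\label{e:LS}
\Pi\bar u_z=z,\qquad I'(\bar u_z)\varphi=0\quad\text{for all }\varphi\in\K^\perp .
\end{equation}
The function $F(z)=I(\bar u_z)$ is analytic and has a critical point at $u_\infty$. By the \L ojasiewicz inequality \cite{Lo}, there is $\gamma\in(0,1)$ such that, near $u_\infty$,
\begin{equation}\label{e:Loj}
F(z)\le I(u_\infty)+C|\nabla F(z)|^{1+\gamma}.
\end{equation}
We set $z_k=\Pi u_k$ and $\bar u_k=\bar u_{z_k}$. Since $z_k\to u_\infty$, we have uniformly on $M$
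\begin{equation}\label{e:beta}
\bar u_k\to u_\infty,\qquad L\bar u_k=\kappa\beta_k\bar u_k^p\quad\text{with }\beta_k\to1 .
\end{equation}
If $u_\infty=0$, we set $\Pi=0$ and $\bar u_k=0$.

\subsubsection{Coercivity}
For each $i$, fix a basis $\psi_{ij}$ of $\K_{o_i}$ and define
\[
\Theta_k^{ij}(d)=\int_\G\chi_kU_i^{p-1}\psi_{ij}\,R_k^id .
\]
As $|\psi_{ij}|\le CU_i$, these functionals are uniformly bounded on $L^q(M)$.

\begin{lemma}\label{l:coer}
For large $k$ and all $d\in\mathcal S$,
\[
I''(u_k)(d,d)\ge c\|d\|^2-C\|\Pi d\|^2-C\sum_{i,j}\Theta_k^{ij}(d)^2 .
\]
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $d_k$ with $\|d_k\|=1$, $\Pi d_k\to0$, $\Theta^{ij}_k(d_k)\to0$ and
\[
\liminf\, p\kappa\int u_k^{p-1}d_k^2\ge1 .
\]
Let $d^0\in\mathcal S$ and $d^i\in\mathcal D$ be weak limits of $d_k$ and $R^i_kd_k$. Orthogonality of the blow-up sequences and Bessel's inequality give $\|d^0\|^2+\sum_i\|\nabla d^i\|_2^2\le1$. We now use \eqref{e:dec}, the subadditivity of $s\mapsto s^{p-1}$ and the local compactness of the embedding into $L^2$. They give
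\[
\limsup\int u_k^{p-1}d_k^2\le\int u_\infty^{p-1}(d^0)^2+\sum_i\int_\G U_i^{p-1}(d^i)^2 .
\]
Here $\Pi d^0=0$, and each $d^i$ satisfies the hypothesis of \eqref{e:nondeg}. Hence $p\kappa$ times the right-hand side is less than $1$, a contradiction.
\end{proof}

\subsubsection{The comparison function}
Let $P=(\alpha_i,o_i')_{i\le\ell}$ be close to $P_0=(1,o_i)_{i\le\ell}$ in $(\mathbb R\times\HH)^\ell$. Define
\[
v_i=v_{\Psi_k^i(o_i')},\qquad V_k(P)=\max_i\alpha_iv_i,\qquad w_k(P)=\max\big(\bar u_k,V_k(P)\big),
\]
with $V_k=0$ if $\ell=0$. These functions lie in $\mathcal S$ and depend continuously on $P$ in the uniform norm.

\begin{lemma}\label{l:choice}
There are $P_k\to P_0$ such that $w_k=w_k(P_k)$ satisfies $\|w_k-u_k\|_q\to0$ and $\Theta_k^{ij}(w_k-u_k)=0$ for all $i,j$ and large $k$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:bubble} and orthogonality, the minimum of any two of the functions $\bar u_k,\alpha_1v_1,\dots,\alpha_\ell v_\ell$ tends to zero in $L^q$. Their maximum therefore differs from their sum by $o(1)$ in $L^q$. By \eqref{e:dec}, uniformly for $P$ near $P_0$,
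\begin{equation}\label{e:wu}
\Big\|w_k(P)-u_k-\sum_iT_k^i(\alpha_iU_{o_i'}-U_i)\Big\|_q\to0 .
\end{equation}
Thus the continuous maps $P\mapsto\big(\Theta_k^{ij}(w_k(P)-u_k)\big)_{i,j}$ converge uniformly to
\[
P\mapsto\Big(\int_\G U_i^{p-1}\psi_{ij}\,(\alpha_iU_{o_i'}-U_i)\Big)_{i,j}.
\]
This map vanishes at $P_0$, and its differential there is invertible by the definition of $\K_{o_i}$. By degree theory, on any small ball about $P_0$ the approximating maps have a zero for large $k$. This gives $P_k\to P_0$, and then \eqref{e:wu} gives $\|w_k-u_k\|_q\to0$.
\end{proof}

\subsubsection{The energy of a maximum}
We now drop the index $k$ and write $u$, $\bar u$, $V$, $w$ for $u_k$, $\bar u_k$, $V_k(P_k)$, $w_k$. Put
\[
D=w-\bar u=(V-\bar u)_+,\qquad\Omega=\{V>\bar u\},\qquad m=\int_\Omega V^p\quad\text{if }u_\infty>0 ,
\]
and $m=0$ if $u_\infty=0$. The functions $V$ are bounded in $L^q$ and tend to zero in measure, so $m\to0$.

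\begin{lemma}\label{l:max}
For large $k$ we have $I(w)\le I(\bar u)+\ell\kappa\sigma/Q-cm$.
\end{lemma}

\begin{proof}
We may assume $\ell\ge1$. First recall Kato's inequality. Suppose $f_1,f_2\in\mathcal S$ satisfy $Lf_i\le g_i$ with bounded $g_i$. Then
\[
L\max(f_1,f_2)\le g_1\mathbf 1_{\{f_1>f_2\}}+g_2\mathbf 1_{\{f_1\le f_2\}} .
\]
To see this, let $\varphi\ge0$ and let $\zeta$ be an increasing Lipschitz approximation of $\mathbf 1_{(0,\infty)}$. Test the two inequalities with $\varphi\,\zeta(f_1-f_2)$ and $\varphi\,(1-\zeta(f_1-f_2))$, and add. The term containing $\zeta'$ is non-negative and can be dropped before passing to the limit.

By induction and \eqref{e:sub}, there is a measurable partition of $M$ into sets $M_i$ such that $V=\alpha_iv_i$ on $M_i$ and
\[
LV\le\kappa\alpha^{1-p}V^p,\qquad\text{where }\alpha=\alpha_i\text{ on }M_i .
\]
Testing with $D$ gives
\[
\|D\|^2=\int D\,L(V-\bar u)\le\int D\,(\kappa\alpha^{1-p}V^p-L\bar u).
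\]
Since $\|w\|^2=\|\bar u\|^2+2\int DL\bar u+\|D\|^2$, we obtain from \eqref{e:beta}
\begin{align*}
I(w)-I(\bar u)&\le\kappa\int_\Omega\Big[\frac12(V-\bar u)\big(\alpha^{1-p}V^p+\beta\bar u^p\big)-\frac1q\big(V^q-\bar u^q\big)\Big]\\
&=\kappa\int_\Omega\Big(\frac{\alpha^{1-p}}2-\frac1q\Big)V^q-\kappa\int_\Omega\bar u\Big[\frac{\alpha^{1-p}}2V^p-\frac\beta2(V-\bar u)\bar u^{p-1}-\frac{\bar u^p}q\Big].
\end{align*}
On $M_i$ the first integrand equals $(\alpha_i^2/2-\alpha_i^q/q)v_i^q$, which is at most $v_i^q/Q$. By \eqref{e:sub}, the first term is at most $\ell\kappa\sigma/Q$.

The second term is absent if $u_\infty=0$. If $u_\infty>0$, put $s=V/\bar u$, so that $s\ge1$ on $\Omega$. The last bracket equals
\[
\bar u^p\Big[\frac12(s^p-s)+\frac1Q+O\big(|\alpha-1|+|\beta-1|\big)s^p\Big].
\]
For large $k$ this is at least $c\,\bar u^ps^p=cV^p$. Since $\bar u\ge c$, the lemma follows.
\end{proof}

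\subsubsection{Proof of Proposition \ref{p:key}}
Put $d=w-u$ and $\epsilon=\|I'(u)\|$. By Lemma \ref{l:choice}, $\|d\|_q\to0$ and $\Theta^{ij}(d)=0$.

If $u_\infty>0$, then $\Pi(u-\bar u)=0$ by \eqref{e:LS}, so $\Pi d=\Pi D$. On $\Omega$ we have $V\ge c$, hence $D\le V\le CV^p$. As $\K$ consists of smooth functions, $\|\Pi d\|\le C\int D\le Cm$. This bound is trivial if $u_\infty=0$. Taylor's formula, \eqref{e:I2} and Lemma \ref{l:coer} now give
\[
I(w)\ge I(u)-\epsilon\|d\|+c\|d\|^2-Cm^2 .
\]
Combining this with Lemma \ref{l:max} and $m\to0$, we get
\begin{equation}\label{e:almost}
I(u)\le I(\bar u)+\frac{\ell\kappa\sigma}Q+C\epsilon^2-c\|d\|^2-cm .
\end{equation}
If $u_\infty=0$, then $\bar u=0$ and the proof is complete.

Let $u_\infty>0$, and let $\psi$ be the derivative of $\bar u_z$ at $z=z_k$ in a unit direction of $\K$. It is bounded in $C(M)$ and in $\mathcal S$, and the corresponding derivative of $F$ is $I'(\bar u)\psi$. Differentiating \eqref{e:LS} shows that $I''(\bar u)(\psi,\varphi)=0$ for all $\varphi\in\K^\perp$. We apply this to $\varphi=u-\bar u$ and obtain
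\[
I'(\bar u)\psi=I'(u)\psi+\kappa\int\big(u^p-\bar u^p-p\bar u^{p-1}\varphi\big)\psi .
\]
Since $c\le\bar u\le C$ and $1<p<2$, the last integrand is bounded by $C\min(\varphi^2,|\varphi|^p)$. As $\varphi=D-d$, it is bounded by $C(D^p+d^2)$. Therefore
\[
|\nabla F(z_k)|\le C\big(\epsilon+m+\|d\|_2^2\big).
\]
Both $m$ and $\|d\|_2$ tend to zero, so \eqref{e:Loj} yields
\[
I(\bar u)\le I(u_\infty)+C\epsilon^{1+\gamma}+o(1)\big(m+\|d\|^2\big).
\]
Substitution in \eqref{e:almost} proves the proposition. \qed

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}
Write $\eta_\tau=u^{p-1}\eta$ and $K=u^{-p}Lu$. The flow preserves the volume, and we normalize $\int u^q=1$. After multiplying time by a constant, \eqref{e:flow} becomes
\begin{equation}\label{e:uflow}
u_\tau=(\bar K-K)u,\qquad \bar K=\int uLu .
\end{equation}
With $\lap_\tau$ the sub-Laplacian of $\eta_\tau$ and $\mathcal G^2=\int(K-\bar K)^2u^q$, we have
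\begin{equation}\label{e:evol}
\bar K'=-2\mathcal G^2,\qquad K_\tau=-\lap_\tau K+(p-1)K(K-\bar K).
\end{equation}

We use the standard theory of subelliptic parabolic equations, as in the CR case \cite{CC,Ho}. A smooth solution exists for a short time. As long as $c\le u\le C$, the function $u^p$ solves a linear, uniformly subelliptic, parabolic equation in divergence form. The H\"older estimate \cite{Stu} and the Schauder estimates \cite{BB} then bound all derivatives of $u$, uniformly in time. It is thus enough to bound $u$ from above and below and to identify the limit.

\subsubsection{The case $\lambda(M)\le0$}
Using the first eigenfunction of $L$, choose the background form so that $S<0$ or $S\equiv0$. Evaluate \eqref{e:uflow} at the maximum and at the minimum of $u$. This shows that $\max u/\min u$ is non-increasing whenever it exceeds a constant depending on $S$. Together with $\int u^q=1$, this gives $c\le u\le C$ for all time. By \eqref{e:evol}, $\mathcal G\to0$, so every limit point has constant curvature and volume one. By the maximum principle there is only one such form, and the flow converges to it.

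\subsubsection{Long time existence when $\lambda(M)>0$}
Here $\bar K\ge\lambda(M)>0$. The maximum principle in \eqref{e:evol} gives $K\ge-C$, and hence
\begin{equation}\label{e:growth}
u_\tau\le Cu .
\end{equation}
So $u$ is bounded from above on finite time intervals.

An upper bound for $u$ always implies a lower bound. Indeed, it gives $(\lap+C)u\ge0$ with a large constant $C$. The Green function of $\lap+C$ is bounded from below, so
\[
\min u\ge c\int u\ge c\,(\max u)^{1-q}.
\]
Hence the flow exists for all time.

\subsubsection{Convergence in $L^q$}
Let $\mathcal E=\bar K-\lim_{\tau\to\infty}\bar K\ge0$ and $\hat u=(\bar K/\kappa)^{1/(p-1)}u$. Then $\hat u$ is bounded in $\mathcal S$, and
\[
I(\hat u)=\frac\kappa Q\Big(\frac{\bar K}\kappa\Big)^{Q/2},\qquad L\hat u-\kappa\hat u^p=\frac\kappa{\bar K}(K-\bar K)\hat u^p .
\]
By H\"older's inequality, $\|I'(\hat u)\|\le C\mathcal G$. We claim that for some $\gamma\in(0,1)$ and all large $\tau$,
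\begin{equation}\label{e:EG}
\mathcal E\le\mathcal G^{1+\gamma}.
\end{equation}
If not, there are $\tau_k\to\infty$ with $\mathcal E(\tau_k)>\mathcal G(\tau_k)^{1+1/k}$. Then $\mathcal G(\tau_k)\to0$, and $\mathcal G(\tau_k)>0$ because otherwise the solution is stationary. Apply Lemma \ref{l:struwe} and Proposition \ref{p:key} to $\hat u(\tau_k)$. Along a subsequence they give $\mathcal E(\tau_k)\le C\mathcal G(\tau_k)^{1+\gamma}$ with a fixed $\gamma>0$, which is a contradiction.

By \eqref{e:evol} and \eqref{e:EG},
\[
-\big(\mathcal E^{\gamma/(1+\gamma)}\big)'\ge c\,\mathcal G
\]
for large $\tau$, as long as $\mathcal E>0$. Therefore $\int_0^\infty\mathcal G\,d\tau<\infty$. Since $\|(u^{q/2})_\tau\|_2=\frac q2\mathcal G$, the function $u(\tau)$ converges in $L^q$ as $\tau\to\infty$.

\subsubsection{Smooth convergence}
Let $j\ge1$, $f=u^{(j+1)/2}$ and $Y=\int u^{p+j}=\int u^{p-1}f^2$. By \eqref{e:uflow} and the Folland--Stein inequality,
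\[
\frac{Y'}{p+j}=-\int u^jLu+\bar KY\le-c\|f\|_q^2+C\|f\|_2^2+CY .
\]
H\"older's inequality gives $Y\le\|f\|_q^2$. The family $u(\tau)^q$ is uniformly integrable, so also $Y\le\delta\|f\|_q^2+C_\delta\|f\|_2^2$ for every $\delta>0$. Hence
\[
Y'\le-cY+CY^{(j+1)/(j+p)} .
\]
Thus $u$ is bounded in $L^N$ for every finite $N$, uniformly in time.

For $\tau\ge1$ let $\tilde u=\int_{\tau-1}^\tau u\,d\tau'$. Integrating \eqref{e:uflow} in time gives
\[
L\tilde u=\int_{\tau-1}^\tau\bar Ku^p\,d\tau'-\frac1p\big(u^p(\tau)-u^p(\tau-1)\big),
\]
which is bounded in every $L^N$. The Green function of $L$ is $O(d_{CC}^{2-Q})$ \cite{SC}, so $\tilde u\le C$. By \eqref{e:growth}, $u(\tau)\le C\tilde u\le C$.

As shown above, this gives a uniform positive lower bound for $u$, and then uniform bounds for all its derivatives. The convergence therefore holds in $C^\infty$. Since $\mathcal G$ is integrable, the limit has constant qc-scalar curvature. \qed

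\subsection{Proof of Corollary \ref{c:3S}}\label{ss:cor}
The standard sphere is filled by $\HH$. For any other compact 3-Sasakian manifold take
\[
X=(0,\infty)\times M,\qquad G=dt^2+\sinh^2t\;g+\sinh^2t\cosh^2t\sum_s\eta_s^2 .
\]
This metric is quaternionic K\"ahler \cite{AFISUV}, and it has the form \eqref{e:normal}. Its completion adds a single point, at which the tangent cone is the cone over $(M,g+\sum\eta_s^2)$. This Einstein manifold is not round, so its diameter is less than $\pi$ by the theorems of Myers and Cheng. Minimizing curves between points of $X$ therefore avoid the added point, and (i) holds.

By Theorem \ref{t:main} the flow converges. By \cite{IMV3}, a form of constant qc-scalar curvature conformal to $\eta$ is qc-Einstein, and it is a constant multiple of $\eta$ unless $M$ is the standard sphere.

Suppose $M$ is not the sphere. Then $\hat u\to1$, and $I''(1)$ is the quadratic form of $\lap-4n$. By the Lichnerowicz--Obata theorem \cite{IPV1,IPV2,IPV3,MV}, the first positive eigenvalue of $\lap$ is greater than $4n$, so this form is non-degenerate. Hence, for large $\tau$,
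\[
\|\hat u-1\|\le C\|I'(\hat u)\|\le C\mathcal G,\qquad \mathcal E\le C\|\hat u-1\|^2\le C\mathcal G^2 .
\]
By \eqref{e:evol}, $\mathcal E$ decays exponentially, and so does $\int_\tau^\infty\mathcal G\,d\tau'\le C\mathcal E^{1/2}$. This gives exponential convergence in $L^q$. Interpolation with the uniform bounds on the derivatives gives it in every $C^k$. \qed

\end{document}
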